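# Fixed points of the triple product: short proofs of Xu's theorems on Poisson involutions and Dirac submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi$ be an involutive Poisson anti-automorphism of a Poisson group $(G,\pi)$. Xu proved that a component of the fixed locus of $\Phi$ is a Poisson symmetric space if it contains a zero of $\pi$. We obtain this by restricting the Poisson map $(a,x,b)\mapsto ax\Phi(b)$ to fixed points. The proof takes a few lines and shows that the hypothesis on zeros is unnecessary. We also give a short proof of Xu's characterization of Dirac submanifolds by symplectic subgroupoids.

## 1. Results and earlier work

Xu's paper [X] has two headline results: Theorem 5.9, on Poisson symmetric spaces, and Theorem 3.7, on symplectic subgroupoids. (Numbers refer to the arXiv version.) We prove both, using no result from [X].

### Poisson symmetric spaces

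Let $\sigma$ be a Poisson involution of $(P,\pi)$. An involution is linear in suitable coordinates near each fixed point. So the fixed locus $P^\sigma$ is a submanifold, possibly with components of different dimensions, and its tangent bundle is the $+1$-eigenbundle of $d\sigma$. As in [Bo, X], its *induced bivector* is
$$
\pi^\sigma=p_*\pi,\qquad p=\tfrac12(1+d\sigma):TP|_{P^\sigma}\to TP^\sigma .
$$

A *Poisson group* is a Lie group with a Poisson structure for which multiplication is a Poisson map. An action $G\times Q\to Q$ is *Poisson* if it is a Poisson map. Following [X], a *Poisson symmetric space* is a symmetric space $G/K$ with a Poisson structure for which the action of $G$ is Poisson.

**Theorem 1.** *Let $(G,\pi)$ be a Poisson group, and let $\Phi$ be a Poisson involution of $G$ with $\Phi(gh)=\Phi(h)\Phi(g)$. Put $Q=G^\Phi$ and $\pi_Q=\pi^\Phi$.*

1. *The formula $g\cdot x=gx\Phi(g)$ defines a Poisson action of $(G,\pi)$ on $(Q,2\pi_Q)$.*
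2. *Every component of $(Q,2\pi_Q)$ is a Poisson symmetric space of the identity component $G^\circ$.*
3. *For $x\in Q$, the orbit map $f_x:(G,\pi)\to(Q,2\pi_Q)$, $g\mapsto g\cdot x$, is Poisson if and only if $\pi_Q(x)=0$.*

Xu's Theorem 5.9 is (2) for the components containing a point $x$ with $\pi(x)=0$, such as the identity component. He proves it by showing that $f_x$ is then Poisson, which is contained in (3).

### Symplectic subgroupoids

A submanifold $Q\subset P$ is a *Dirac submanifold* if $TP|_Q=TQ\oplus V$ for a subbundle $V$ whose annihilator $V^\circ$ is a Lie subalgebroid of $T^*P$.

**Theorem 2.** *Let $(\Gamma,\omega)\rightrightarrows P$ be a symplectic groupoid. Let $H\rightrightarrows Q$ be a Lie subgroupoid, with Lie algebroid $B\subset T^*P|_Q$. Then $H$ is symplectic if and only if $TP|_Q=TQ\oplus B^\circ$.*

Taking $V=B^\circ$ gives both halves of Xu's Theorem 3.7. The base of a symplectic subgroupoid is a Dirac submanifold. Conversely, for a Dirac submanifold, any Lie subgroupoid integrating $V^\circ$ is symplectic.

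### Earlier proofs, and what is new

The only earlier proof of the symmetric space theorem that I know is Xu's. Later work, such as [CG, S], quotes its consequence for Stokes matrices. Xu obtains $\pi_Q$ through Schouten bracket calculations for Dirac submanifolds. He then expands $(f_x)_*\pi(g)$ and $\pi_Q(gx\Phi(g))$ separately and compares them, using $\pi(x)=0$ to discard a term.

The first step has a known shortcut through invariant functions [FV, DF, F]; see also [FOR]. We reproduce it in Lemma 3, for which we claim no novelty.

The new point concerns the second step. Xu remarks [X, Remark 5.10] that his theorem would follow by restriction if the action $gx\Phi(g)$ on all of $G$ were Poisson, but that this is false in general. The remedy is to restrict the action $ax\Phi(b)$ of $G\times G$, which is plainly Poisson, and to take fixed points *in the acting group as well*. The tensor calculation then reduces to $\frac14+\frac14=\frac12$. This also explains the factor $2$ and removes the hypothesis $\pi(x)=0$. Section 3 gives a component on which that hypothesis fails everywhere.

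For the subgroupoid theorem, Xu computes $\omega$ in block form along the units, using his structure theorem for Dirac submanifolds. He then transports nondegeneracy by Lagrangian bisections. Crainic and Fernandes [CF, §9] revisited and refined the result for their groupoid of cotangent paths. Our proof applies standard identities for multiplicative forms [BCWZ, Lemma 3.1 and its proof] directly at an arbitrary arrow. It needs no structure theorem, bisections, paths or connectedness assumptions.

Section 2 is the complete proof of Theorem 1, and Section 4 is the complete proof of Theorem 2. The appendix, which neither proof uses, recovers Xu's structure theorem.

## 2. Proof of Theorem 1

The argument works in both the smooth and the holomorphic category.

**Lemma 3.** *The bivector $\pi^\sigma$ is Poisson. A Poisson map $F:P_1\to P_2$ that intertwines Poisson involutions $\sigma_1,\sigma_2$ restricts to a Poisson map between their fixed loci.*

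*Proof.* By averaging, every local function on $P^\sigma$ has a $\sigma$-invariant local extension. An invariant function $u$ satisfies $du=du\circ p$ along $P^\sigma$. Hence, for invariant $u$ and $v$,
$$
\{u|_{P^\sigma},v|_{P^\sigma}\}_{\pi^\sigma}=\{u,v\}|_{P^\sigma}.
$$
Invariant functions are closed under the bracket, so the Jacobi identity is inherited.

For the second claim, $dF\circ p_1=p_2\circ dF$ gives $F_*p_{1*}\pi_1=p_{2*}F_*\pi_1=p_{2*}\pi_2$ at each fixed point. ∎

**Proof of (1).** Give $G^3$ the product Poisson structure, and define
$$
m(a,x,b)=ax\Phi(b),\qquad \sigma(a,x,b)=(b,\Phi(x),a).
$$
Since multiplication and $\Phi$ are Poisson, $m$ is a Poisson map and $\sigma$ is a Poisson involution. Moreover $m\circ\sigma=\Phi\circ m$, as both send $(a,x,b)$ to $b\,\Phi(x)\Phi(a)$.

The fixed locus of $\sigma$ is $\{(g,x,g):x\in Q\}\cong G\times Q$. On it, $m$ is the action $(g,x)\mapsto g\cdot x$. The projection onto its tangent bundle is
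$$
(u,v,w)\longmapsto\bigl(\tfrac12u+\tfrac12w,\ \tfrac12(v+d\Phi\, v)\bigr).
$$
So its induced bivector is
$$
(\tfrac14\pi+\tfrac14\pi)\oplus\pi_Q=\tfrac12\pi\oplus\pi_Q .
$$
By Lemma 3, the action $(G,\frac12\pi)\times(Q,\pi_Q)\to(Q,\pi_Q)$ is a Poisson map. Multiplying all three bivectors by $2$ proves (1).

**Proof of (2).** What remains is the usual orbit argument. Given $v\in T_xQ$, let $X=vx^{-1}\in T_eG$. Then
$$
df_x(X)=Xx+x\,d\Phi(X)=v+d\Phi(v)=2v .
$$
Thus each $f_x$ is a submersion at $e$, and all $G^\circ$-orbits in $Q$ are open. They are connected and partition $Q$, so they are its components. The stabilizer of $x$ is the fixed group of the automorphism $g\mapsto x\Phi(g)^{-1}x^{-1}$, which is involutive because $\Phi(x)=x$.

**Proof of (3).** At the point $(g,x)$, statement (1) reads
$$
2\pi_Q(g\cdot x)=(f_x)_*\pi(g)+2\,g_*\pi_Q(x).
$$
Since $g$ acts by a diffeomorphism, the last term vanishes exactly when $\pi_Q(x)=0$. ∎

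## 3. Examples

The first two examples recover [X, Theorem 5.12].

**Symmetric matrices.** Up to a constant, the standard Poisson structure on $SL_n(\mathbb C)$ or $PGL_n(\mathbb C)$ is
$$
\pi(g)=L_{g*}r-R_{g*}r,\qquad r=\sum_{i<j}E_{ij}\wedge E_{ji}.
$$
Transposition exchanges left and right translations and sends $r$ to $-r$, so it is Poisson. The symmetric matrices in $SL_n(\mathbb C)$ form one orbit of the action $A\cdot X=AXA^T$. By Theorem 1, with the tensor $2\pi_Q$ they form a Poisson symmetric space, and $A\mapsto AA^T$ is a Poisson map.

**Stokes matrices.** Let $B_\pm$ be the upper and lower triangular subgroups of $SL_n(\mathbb C)$ or $GL_n(\mathbb C)$, and let $\mathfrak g$ be $\mathfrak{sl}_n$ or $\mathfrak{gl}_n$ accordingly. The dual Poisson group is the connected group
$$
B_+*B_-=\{(B,C)\in B_+\times B_-:\operatorname{diag}B\cdot\operatorname{diag}C=1\}.
$$
Its cotangent Lie algebra at the identity is $\mathfrak g$, via the pairing $\langle(X,Y),Z\rangle=\operatorname{tr}((X-Y)Z)$.

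We use a standard fact [LW]: a homomorphism of connected Poisson groups is Poisson if the dual of its derivative is a Lie algebra homomorphism.

The involution $\Psi(B,C)=(C^T,B^T)$ is a homomorphism to the opposite group, taken with the same bivector. The dual of its derivative is the automorphism $Z\mapsto -Z^T$ of $\mathfrak g$, so $\Psi$ is Poisson. Its fixed locus is $\{(X,X^T):X\in B_+,\ (\operatorname{diag}X)^2=1\}$. The identity component of this locus is the space $U_+$ of unipotent upper triangular matrices.

By Theorem 1, $(U_+,2\pi_Q)$ is a Poisson symmetric space of $B_+*B_-$ under
$$
(B,C)\cdot X=BXC^T,
$$
and $(B,C)\mapsto BC^T$ is a Poisson map.

For $GL_n$, Boalch [Bo, Theorem 3 of the arXiv version] proved that $\pi_Q$ is a constant multiple of the Dubrovin–Ugaglia structure. As in [X], this is needed only to identify the bracket. The $SL_n$ version gives the same bracket by Lemma 3: the inclusion of dual groups is Poisson, its derivative being dual to the projection $\mathfrak{gl}_n\to\mathfrak{sl}_n$.

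**A component not covered by Xu's theorem.** Take $G=PGL_n(\mathbb C)$ with $n\ge4$ even, and let $\Phi$ be transposition. The equation $A^T=cA$ forces $c=\pm1$. The classes of invertible skew-symmetric matrices form one orbit, hence one component of $Q$.

Suppose $\pi(g)=0$, that is, $\operatorname{Ad}_g r=r$. Applying the Lie bracket to $r$ shows that $g$ commutes with
$$
\sum_{i<j}[E_{ij},E_{ji}]=\operatorname{diag}(n-1,n-3,\dots,1-n).
$$
So $g$ is diagonal. Hence $\pi$ vanishes nowhere on the skew-symmetric component. By Theorem 1, this component is nevertheless a Poisson symmetric space.

## 4. Proof of Theorem 2

Write $s,t$ for the source and target maps. We use the following basic properties of a symplectic groupoid [CDW].

- The form is multiplicative: $\omega(u\bullet v,u'\bullet v')=\omega(u,u')+\omega(v,v')$, where $\bullet$ is the derivative of multiplication.
- The units are isotropic, and inversion sends $\omega$ to $-\omega$.
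- The map $\xi\mapsto\omega(\xi,\cdot)|_{TP}$ identifies the Lie algebroid $\ker ds|_P$ with the cotangent Lie algebroid $T^*P$. This fixes our sign convention for $\pi$.

Let $\operatorname{res}:B\to T^*Q$ be restriction of covectors. The condition $TP|_Q=TQ\oplus B^\circ$ says exactly that $\operatorname{res}$ is bijective.

For $h\in H$, the vectors of $T_hH$ killed by $ds$ are the right translates $\xi^R=\xi\bullet0_h$, with $\xi\in B_{t(h)}$. Every $v\in T_hH$ equals $dt(v)\bullet v$. So multiplicativity gives
$$
\omega(\xi^R,v)=\langle\operatorname{res}\xi,\ dt(v)\rangle. \tag{$*$}
$$

Suppose $\operatorname{res}$ is bijective, and let $v$ lie in the kernel of $\omega|_H$. By $(*)$ and surjectivity, $dt(v)=0$. Inversion preserves the kernel and exchanges $s$ and $t$, so also $ds(v)=0$. Thus $v=\xi^R$ for some $\xi$. Since $t:H\to Q$ is a submersion, $(*)$ gives $\operatorname{res}\xi=0$. Hence $v=0$, and $H$ is symplectic.

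Conversely, suppose $H$ is symplectic. By $(*)$, $\operatorname{res}$ is injective. The units are isotropic, so
$$
2\dim Q\le\dim H=\dim Q+\operatorname{rank}B .
$$
Thus $\operatorname{rank}B\ge\dim Q$, and $\operatorname{res}$ is bijective. ∎

## Appendix. The structure of Dirac submanifolds

For completeness we recover [X, Proposition 4.1 and Theorem 2.3], using the familiar method of extending functions (compare [F]).

Let $TP|_Q=TQ\oplus V$, let $p$ be the projection onto $TQ$, and put $\pi_Q=p_*\pi$. Call a local function $u$ on $P$ *adapted* if $du$ annihilates $V$. Locally, every function on $Q$ has an adapted extension.

Since $[du,dv]=d\{u,v\}$, the Leibniz rule shows that $V^\circ$ is a Lie subalgebroid exactly when:

- $\pi^\sharp V^\circ\subset TQ$;
- brackets of adapted functions are adapted.

It suffices to check both conditions on a family of adapted functions whose differentials span $V^\circ$.

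For $Q=P^\sigma$ and $V$ the $-1$-eigenbundle, the invariant functions form such a family. Their brackets are invariant. Their Hamiltonian vector fields are invariant, hence tangent to $Q$. So *the fixed locus of a Poisson involution is a Dirac submanifold.*

**Proposition 4.** *If $V^\circ$ is a Lie subalgebroid, then:*

1. *$\pi|_Q=\pi_Q+\pi'$, where $\pi'$ is a section of $\wedge^2V$;*
2. *$\pi_Q$ is Poisson;*
3. *$p^*:T^*Q\to T^*P$ is a Lie algebroid morphism;*
4. *$p_*[X,\pi]=[pX,\pi_Q]$ for every vector field $X$ on $P$;*
5. *$\operatorname{im}\pi_Q^\sharp=\operatorname{im}\pi^\sharp\cap TQ$;*
6. *the leaves of $Q$ are the components of its intersections with the leaves of $P$, and are symplectic submanifolds of those leaves.*

*Proof.* Statement (1) restates $\pi^\sharp V^\circ\subset TQ$. It gives
$$
\{u,w\}|_Q=\{u|_Q,w|_Q\}_Q\qquad(u\text{ adapted},\ w\text{ arbitrary}). \tag{$**$}
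$$
Adapted functions are closed under the bracket, so (2) follows.

For adapted $u$ we have $p^*d(u|_Q)=du$ along $Q$. By $(**)$, the isomorphism $p^*:T^*Q\to V^\circ$ preserves anchors and brackets of exact forms. The Leibniz rule gives (3).

For (4), take adapted $u,v$ and restrict to $Q$ the identity
$$
[X,\pi](du,dv)=X\{u,v\}-\{Xu,v\}-\{u,Xv\}.
$$
Then apply $(**)$, together with $(Xw)|_Q=(pX)(w|_Q)$ for adapted $w$.

Finally, let $S$ and $L$ be the leaves of $P$ and $Q$ through $x\in Q$. By (1), $T_xS$ is the symplectic orthogonal sum of $T_xL\subset T_xQ$ and $\operatorname{im}\pi'^\sharp\subset V_x$. This proves (5). Hamiltonian vector fields on $Q$ extend locally to Hamiltonian vector fields on $P$, so $L$ is a symplectic submanifold of $S$.

By (5), we can choose $\dim S-\dim L$ local defining functions of $Q$ with independent differentials on $T_xS$. Near $x$ they cut out in $S$ a manifold of dimension $\dim L$ that contains $S\cap Q$, and hence $L$. So every such leaf $L$ is open in $S\cap Q$, for the manifold topology of $S$. This proves (6). ∎
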